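\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[a4paper,margin=28mm,headheight=14pt]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*,itemsep=3pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\Tg}{\mathcal T_g}
\newcommand{\Mg}{\mathcal M_g}
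\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\fg}{\mathfrak g}
\newcommand{\wS}{\widetilde S}
\newcommand{\MdR}{M_{\mathrm{dR}}}
\newcommand{\sdR}{\sigma_{\mathrm{dR}}}
\newcommand{\NL}{\operatorname{NL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\PU}{\operatorname{PU}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\gr}{\operatorname{gr}}

\title[Non-abelian NL loci without integrality]{On the algebraicity of non-abelian Noether--Lefschetz loci in arbitrary rank without integrality}
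\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Simpson conjectured that the non-abelian Noether--Lefschetz locus of an integral local system is algebraic. For real local systems of rank two, Hu and Zuo showed that a positive-dimensional component is algebraic exactly when the monodromy is discrete. We study real local systems of arbitrary rank on arbitrary smooth projective families. If the period domain $D$ has no Hermitian factor, we prove that every component is foliated by algebraic subvarieties of codimension less than $\dim D$, with no integrality or discreteness assumption. The component itself is algebraic as soon as its period images are connected by chains. For simple monodromy groups the same holds in the Hermitian case, unless the monodromy is non-discrete and the period images fill an open set. If they fill no open set and the chains sweep out a space of dimension greater than the rank of the group, then integrality is a consequence, and such components are finite in number and defined over the field of definition of the family. Two examples show that the codimension bound is sharp and that the Hu--Zuo equivalence fails in rank three.
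\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $f:\cX\to S$ be a smooth projective morphism with connected fibers, where $S$ is a smooth connected quasi-projective complex variety, and let
\[
 p:\wS\longrightarrow S
\]
be the universal covering. For $t\in\wS$, denote by $X_t$ the fiber over $p(t)$. The groups $\pi_1(X_t)$ are identified, up to conjugation, with one group $\Pi$. The main example is the universal curve over a level cover of $\Mg$, for which $\wS$ is the Teichm\"uller space $\Tg$.

Let $G$ be a connected complex semisimple group of adjoint type, and let $\fg=\bigoplus\fg_i$ be the decomposition of its Lie algebra into simple ideals. Let $G_\R$ be the group of real points of a real form without compact factors. Fix a period domain $D$, that is, a $G_\R$-conjugacy class of homomorphisms $h:S^1\to G_\R$ such that $\Ad h(-1)$ is a Cartan involution. A point of $D$ defines a polarized Hodge structure $\fg=\bigoplus\fg^{j,-j}$, and $D$ is open in a flag variety $\check D=\prod\check D_i$. We call the $i$-th factor \textbf{Hermitian} if $\fg_i^{j,-j}=0$ for $|j|\ge2$, and we call $D$ Hermitian if all its factors are.

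Consider a representation
\[
 \rho:\Pi\longrightarrow G_\R
\]
whose image $\Gamma$ is Zariski dense in $G$. Its isomonodromic deformation is a holomorphic map
\[
 \sdR:\wS\longrightarrow\MdR:=\MdR(\cX/S,G)
\]
to the relative moduli space of flat $G$-bundles \cite{Simpson94}. A \textbf{period map} on $X_t$ is a $\rho$-equivariant horizontal holomorphic map $\widetilde X_t\to D$. It makes $\Ad\rho$ a polarized variation of Hodge structure (PVHS). The \textbf{non-abelian Noether--Lefschetz locus} is
\[
 \NL(\rho):=\{t\in\wS: X_t\text{ admits a period map}\}.
\]
It is a closed analytic subset \cite[Theorem~12.1]{Simpson97}. We say that an irreducible closed analytic subset $A\subset\wS$ is \textbf{algebraic} if $\sdR(A)$ is a closed algebraic subvariety of $\MdR$ which is finite over $S$. In that case $p(A)$ is a closed algebraic subvariety of $S$.

\medskip

Simpson's non-abelian version of the theorem of Cattani--Deligne--Kaplan \cite{CDK} predicts that the Noether--Lefschetz locus of an integral local system is algebraic \cite[Conjecture~12.3]{Simpson97}. Engel and Tayou established it for $\Q$-anisotropic monodromy \cite{EngelTayou26}. For local systems which are not integral, one knows the tangent space of the locus \cite{HSYZ} and lower bounds for its codimension \cite{LandesmanLitt,Morris}, but algebraicity can fail. Baldi and Lam showed this for classical Hodge loci \cite{BaldiLam26}. On $\Mg$, Hu and Zuo proved that a positive-dimensional component attached to a non-unitary representation into $\SL_2(\R)$ has algebraic image if and only if the monodromy is discrete, and that it is then a Hurwitz space of maps to a fixed orbicurve \cite{HuZuo}.

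We show that the role of discreteness is special to Hermitian domains. Let $U$ be an irreducible component of $\NL(\rho)$, and let $\cX_U$ be the family over its smooth locus. The period maps of the fibers form a multivalued holomorphic map $\Phi:\cX_U\to D$. We say that the $i$-th factor is \textbf{dominated} if the image of $d\Phi$ contains $T\check D_i$ at a general point. Only Hermitian factors can be dominated. The kernel of $d\Phi$ and the relative tangent bundle generate, under Lie brackets, the inverse image of a foliation $\cK$ on $U$, which we call the \textbf{chain foliation}. Informally, two nearby fibers lie over the same leaf when their period images are joined by a chain of period images, each meeting the next. Put
\begin{equation}\label{eq:invariants}
 m:=\rk d\Phi,\qquad \delta:=\operatorname{codim}\cK,\qquad \ell:=m-\delta .
\end{equation}
Thus $m$ is the dimension swept out by all the period images, and $\ell$ is the dimension swept out over one leaf. However large $\dim U$ may be, one has
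\[
 \delta\le m-1<\dim D .
\]

\begin{theorem}\label{thm:main}
Let $U$ be an irreducible component of $\NL(\rho)$. Assume one of the following:
\begin{enumerate}[label=\textup{(\alph*)}]
\item no factor of $D$ is dominated, as is automatic when no factor is Hermitian;
\item $D$ is Hermitian and $\Gamma$ is discrete.
\end{enumerate}
Then, for $t$ in a dense open subset of $U$, the germ at $t$ of the leaf of $\cK$ is a branch of an algebraic subset $A\subset U$ of codimension $\delta$. In particular, if $\delta=0$, then $U$ is algebraic.

Moreover, the variations parametrized by $A$ come from a fixed target. There are a smooth variety $B$ dominating $p(A)$, a smooth variety $Y$ of dimension $\ell$, and a dominant rational map $\cX\times_SB\dashrightarrow Y$ along which they are generically pulled back from one PVHS on $Y$.
\end{theorem}

When $G$ is simple, the only case not covered is that in which $D$ is Hermitian, $m=\dim D$, and $\Gamma$ is not discrete. The non-algebraic components of \cite{HuZuo} are of this kind. In rank two one has $\delta=0$, so case (b) recovers the implication from discreteness to algebraicity proved there.

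The vanishing of $\delta$ can often be checked on one fiber. For a smooth point $t\in U$, define the normal sheaf of the period image inside the swept-out space by
\[
 N_t:=d\Phi\bigl(T\cX_U|_{X_t}\bigr)\big/d\Phi(TX_t).
\]

\begin{corollary}\label{cor:main}
The component $U$ is algebraic in each of the following cases:
\begin{enumerate}
\item \textup{(a)} or \textup{(b)} holds, and $\Hom(N_t,\cO_{X_t})=0$ for general $t\in U$;
\item $D$ is the domain of Hodge numbers $(1,1,1)$ for $\mathfrak{su}(2,1)$, or $(1,1,1,1)$ for $\mathfrak{sp}_4(\R)$, or $(r,1,r)$ for $\mathfrak{so}(2r,1)$ with $r\ge2$.
\end{enumerate}
\end{corollary}

When $\ell$ is large, Simpson's integrality hypothesis becomes a conclusion.

\begin{theorem}\label{thm:arith}
Let $G$ be simple, and let $U$ be an irreducible component of $\NL(\rho)$ with $m<\dim D$ and $\ell>\rk G$. Then:
\begin{enumerate}
\item $U$ is algebraic;
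\item for every $t\in U$, the local system $\Ad\rho$ is a complex direct factor of a $\Z$PVHS on $X_t$;
\item $\sdR(U)$ is defined over every algebraically closed subfield of $\C$ over which $f$ is defined.
\end{enumerate}
For fixed $f$ and $D$, only finitely many subvarieties $\sdR(U)\subset\MdR$ arise from such pairs $(\rho,U)$.
\end{theorem}

\begin{remark}\label{rem:credit}
We comment on the relation to earlier work.
\begin{enumerate}
\item The finiteness in Theorem~\ref{thm:arith} ranges over all real representations. Unlike the finiteness theorems of \cite{Deligne87,EngelTayou26}, it fixes neither a lattice nor the degree of the trace field. The proof combines our algebraicity results with the factorization theorem of Jost--Zuo \cite{JZ00}, which is not used for Theorem~\ref{thm:main}.
\item Case (a) rests on showing that the fibers of $\Phi$ are algebraic. If $U$ were already known to be algebraic, this would follow from the Ax--Schanuel theorem of Bl\'azquez-Sanz--Casale--Freitag--Nagloo \cite{BCFN}. Here the flat connection exists only along a possibly transcendental leaf. Our use of differential invariants is inspired by their method and by Gromov's treatment of rigid geometric structures \cite{Gromov88}.
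\item We do not prove Simpson's conjecture in full. Our theorems do not decide whether a component with $\delta>0$ and $\ell\le\rk G$ is algebraic. By Proposition~\ref{prop:sharp} below, for real representations it need not be.
\end{enumerate}
\end{remark}

We complement the theorems with two examples on $\Mg$. The first shows that algebraicity no longer forces discreteness in rank three.

\begin{proposition}\label{prop:nondiscrete}
For every $g\ge6$, there is a Zariski-dense representation $\rho:\pi_1(\Sigma_g)\to\PU(2,1)$ with non-discrete image such that $\NL(\rho)\subset\Tg$, for the domain of type $(1,1,1)$, has positive dimension and all its irreducible components are algebraic.
\end{proposition}

The second shows that neither the codimension nor the Hermitian exception can be removed from Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:sharp}
Let $D$ be the complex $n$-ball, $n\ge3$, and let $a\ge1$. For all large $g$, each of the following occurs for some Zariski-dense $\rho:\pi_1(\Sigma_g)\to\PU(n,1)$ and some irreducible component $U$ of $\NL(\rho)\subset\Tg$:
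\begin{enumerate}
\item $m=n-1$ and $\dim U=\delta=m-1$;
\item $m=n$, $\delta=0$, and $\dim U=(n-1)(a+1)$.
\end{enumerate}
In both cases, no positive-dimensional algebraic subset of $U$ passes through a general point of $U$.
\end{proposition}

In Section~\ref{sec:local} we construct the map $\Phi$ and the chain foliation. In Section~\ref{sec:lifting} we place $U$ inside a leaf of an algebraic foliation and prove the key result, Proposition~\ref{prop:fibers}, on the fibers of $\Phi$. Section~\ref{sec:proof} deduces case (a) of Theorem~\ref{thm:main}, treats case (b) by means of automorphic forms, and proves Theorem~\ref{thm:arith}. The examples are constructed in Section~\ref{sec:examples}.

\section{Local geometry of the non-abelian Noether--Lefschetz locus}\label{sec:local}

Zariski density has two consequences that we use throughout. The centralizer of $\Gamma$ in $G$ is trivial, and the sub-local systems of $\Ad\rho$ are the sums of the ideals $\fg_i$. By the first, the flat bundles defined by $\rho$ over small open subsets of $\wS$ glue to a flat $G$-bundle $P_\rho$ on $\cX\times_S\wS$. A period map is a horizontal section of the associated $\check D$-bundle with values in $D$.

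\begin{lemma}[The total period map]\label{lem:local}
A period map on $X_t$ is unique if it exists, and $\NL(\rho)$ is closed analytic. If $T$ is a complex manifold and $T\to\NL(\rho)$ is holomorphic, then the period maps of the fibers form a holomorphic horizontal section $\Phi$ over $\cX_T$.
\end{lemma}

\begin{proof}
A complex PVHS on an irreducible local system is unique up to a shift of the grading \cite[Proposition~1.13]{Deligne87}. On $\fg_i$ the grading operator has trace zero, so no shift is possible. This proves uniqueness.

The pairs consisting of a point $t$ and a period map on $X_t$ form an analytic space $\mathcal N$, which is open in the relative space of horizontal sections of the $\check D$-bundle. We claim that the injective map $\mathcal N\to\wS$ is proper. Let $t_j\to t$, with period maps $\Phi_j$. Horizontal maps from polydisks decrease distances for a suitable invariant metric on $D$ \cite[\S9]{GS69}. After a smooth trivialization of the family, the $\Phi_j$ are therefore uniformly Lipschitz. Hence, for a base point $x$, each generator of $\Gamma$ moves $\Phi_j(x)$ by a bounded amount. If the points $\Phi_j(x)$ left every compact set, their images in the symmetric space of $G_\R$ would accumulate at a boundary point fixed by $\Gamma$. Then $\Gamma$ would lie in a proper parabolic subgroup, which is impossible. So a subsequence of the $\Phi_j$ converges to a period map on $X_t$.

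By Remmert's theorem, the image $\NL(\rho)$ is closed analytic. The map $(\mathcal N\times_{\wS}T)_{\mathrm{red}}\to T$ is a proper holomorphic bijection onto a manifold, hence an isomorphism. Thus $\Phi$ is holomorphic.

It remains to prove horizontality in the directions of $T$. Let $F^\bullet$ be the Hodge filtration of $\ad P_\rho$. Suppose that $\nabla F^j\subset F^{j-r}\otimes\Omega^1_{\cX_T}$ for all $j$, with $r\ge2$. A local lift of a vector field $v$ on $T$ induces $\cO$-linear maps
\[
 u_v:\gr_F^j\longrightarrow\gr_F^{j-r}.
\]
They do not depend on the lift, because vertical fields lower the filtration by at most one. By flatness, $u_v$ commutes with the Higgs field of each fiber. It also preserves each $\gr_F\fg_i$, which is a stable Higgs bundle because $\fg_i$ is irreducible \cite{Simpson92}. A nilpotent endomorphism of a stable Higgs bundle vanishes. So $u_v=0$, and we may replace $r$ by $r-1$.
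\end{proof}

If the $i$-th factor is dominated, then $T\check D_i$ is horizontal by Lemma~\ref{lem:local}. Hence this factor is Hermitian, as asserted in the introduction.

Call a point of $\cX_U$ \textbf{regular} if the following hold there: $d\Phi$ has rank $m$; its image contains $T\check D_i$ only for dominated factors; and the iterated brackets of local sections of $\ker d\Phi$ and $T_{\cX_U/U}$ span a subspace of the largest possible dimension. The regular points form the complement of a nowhere dense analytic subset, and on it the brackets span a foliation $\cJ$. Call $t\in U$ \textbf{general} if it is a smooth point of $\NL(\rho)$ and $X_t$ contains a regular point.

Since $\cJ$ is involutive and contains the relative tangent bundle, the image of $\cJ_x$ in $T_tU$ is locally constant in $x\in X_t$. The regular points of $X_t$ form a connected set, so this image is independent of $x$. This defines the chain foliation $\cK$ on the set of general points. As $\ker d\Phi\subset\cJ$, the rank of $\Phi$ over a leaf of $\cK$ is $\ell=m-\delta$.

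\begin{lemma}\label{lem:defect}
One has $\delta\le m-1$, and $\delta\le\dim\Hom(N_t,\cO_{X_t})$ for general $t$.
\end{lemma}

\begin{proof}
The group $\Gamma$ fixes no point of $D$, so $\Phi$ is nonconstant on each fiber. Hence $\ell\ge1$. The sheaf $N_t$ is a quotient of $T_tU\otimes\cO_{X_t}$, and at regular points the kernel is the image of $\ker d\Phi$, which lies in $\cK_t$. Every linear form on $T_tU/\cK_t$ therefore factors through $N_t$.
\end{proof}

\section{Algebraic lifting and the fibers of the period map}\label{sec:lifting}

An algebraic foliation on a smooth variety is \textbf{algebraically integrable} if its general leaf is algebraic. Equivalently, on a Zariski-open subset it is tangent to the fibers of a smooth morphism with connected fibers \cite{Bonnet}. This morphism can be defined over any algebraically closed field of definition of the foliation.

Our first lemma reduces algebraicity to a local statement.

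\begin{lemma}[Algebraic lifting lemma]\label{lem:lifting}
Let $B$ be a smooth connected quasi-projective variety over $S$, and let $b:\widetilde B\to\wS$ be a lift which maps some nonempty open set into $U$. Suppose that $b^*P_\rho$ descends to a flat bundle $P$ on $\cX_B$. Then:
\begin{enumerate}
\item $b(\widetilde B)$ lies in an algebraic subset $A\subset U$ and contains an open subset of $A$, and $\sdR(A)$ is the Zariski closure of the image of $B$ in $\MdR$;
\item the monodromy $\tau$ of $P$ takes values in $G_\R$, and $\Phi$ descends to a period map on $\cX_B$;
\item if $\ker d\Phi$ is algebraically integrable on $\cX_B$, then this PVHS is generically pulled back from a smooth variety $Y$ whose dimension is the rank of $\Phi$ on $\cX_B$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), note that $b(\widetilde B)\subset U$ by analytic continuation. The flat bundle $P$ is algebraic \cite{Deligne70}, so $\sdR\circ b$ descends to a morphism $B\to\MdR$. Let $S_1$ be the closure of the image of $B$ in $S$, and let $S_1^\nu$ be its normalization. The image of $\pi_1(B)$ has finite index in $\pi_1(S_1^\nu)$. Let $S_2\to S_1^\nu$ be the corresponding finite \'etale cover.

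The image of $\widetilde S_2\to\wS$ is an irreducible component $A$ of $p^{-1}(S_1)$. The set $b(\widetilde B)$ lies in $A$ and contains an open subset of it, so $A\subset U$. The map $\sdR:\widetilde S_2\to\MdR$ is $\pi_1(B)$-invariant on the image of $\widetilde B$, hence everywhere. It therefore descends to $S_2$. Its graph is the closure of the constructible image of $B$ in $S_2\times\MdR$, so it is a morphism. Since $S_2$ is finite over $S$, its image $\sdR(A)$ is closed and finite over $S$.

For (ii), each $\tau(\gamma)$ normalizes $\Gamma\subset G_\R$. Hence $\tau(\gamma)^{-1}\overline{\tau(\gamma)}$ centralizes $\Gamma$ and is trivial. The section $\Phi$ given by Lemma~\ref{lem:local} over $\cX_{\widetilde B}$ descends by uniqueness.

For (iii), choose a Zariski-open subset of $\cX_B$ on which $\ker d\Phi$ is defined by a topological fibration over a smooth variety $Y$, with connected fibers. The monodromy group of a fiber is normal in the image of $\tau$, so its Zariski closure is a product of simple factors of $G$. This group fixes a point of $\check D$, since $\Phi$ is constant on the fiber. No simple factor has a fixed point, because $G_\R$ has no compact factor. So the group is trivial, and both $\tau$ and $\Phi$ descend to $Y$.
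\end{proof}

We next place $U$ in an algebraic parameter space. Fix an algebraically closed field $k\subset\C$ over which $f$ is defined, and use the split model of $G$ over $k$. By \cite[Part~II, \S\S6--9]{Simpson94}, applied to $\cX\times_S\cX\to\cX$ with its diagonal section, there is a quasi-projective fine moduli scheme of flat $G$-bundles $P$ on the fibers of $f$, framed at one point. Over it lies the relative scheme $Q$ of filtrations of $\ad P$ which belong pointwise to $\check D$ and satisfy Griffiths transversality. The scheme $Q$ is a disjoint union of quasi-projective $k$-schemes, indexed by Hilbert polynomials.

Let $U_0$ be a small ball in the smooth locus of $U$. After choosing a base point and a frame, Lemma~\ref{lem:local} gives a holomorphic map $\sigma:U_0\to Q$, which we call a \textbf{plaque}.

\begin{definition}\label{def:envelope}
An \textbf{envelope} is an irreducible locally closed $k$-subvariety $W\subset Q$, together with a collection of plaques whose union has $k$-Zariski closure $\overline W$. The plaques may come from different pairs $(\rho,U)$. A \textbf{Hodge point} is a point $\sigma(t)\in W$, where $\sigma$ is one of these plaques and $t$ is general.
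\end{definition}

Every envelope has Hodge points. A nonempty open $k$-subvariety of an envelope is again an envelope, so we may shrink $W$ freely and assume it smooth. Write
\[
 q:Z:=\cX\times_SW\longrightarrow W,\qquad P\longrightarrow Z,\qquad \varphi:P\longrightarrow\check D
\]
for the family, the universal bundle, and the equivariant morphism given by the filtration. The relative connection is a $G$-invariant foliation $\cC\subset TP$ lifting $T_{Z/W}$. The vector bundle $\cA:=(TP/\cC)/G$ on $Z$ carries the Bott connection, which is induced by brackets with sections of $\cC$. We obtain an exact sequence of algebraic bundles with flat relative connections
\begin{equation}\label{eq:atiyah}
 0\longrightarrow\ad P\longrightarrow\cA\longrightarrow q^*TW\longrightarrow0,
\end{equation}
in which the connection on $q^*TW$ is trivial.

\begin{lemma}[The isomonodromy foliation]\label{lem:iso}
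After shrinking $W$, there are regular algebraic foliations $\cF\subset TW$ and $\cE\subset TP$, defined over $k$, with the following properties.
\begin{enumerate}
\item $\cE$ is $G$-invariant, contains $\cC$, and defines a flat connection on $P$ over the inverse image of each leaf of $\cF$.
\item On each fiber $Z_w$, the subbundle $(\cE/\cC)/G\subset\cA$ is spanned by the global flat sections of $\cA|_{Z_w}$.
\item A holomorphic map to $W$ along which the conjugacy class of the monodromy is locally constant and Zariski dense is tangent to $\cF$.
\item Let $L$ be the germ of the leaf of $\cF$ at a Hodge point $\sigma(t)$. Then $L$ maps submersively onto the germ $(U,t)$, and the filtered flat bundle over $Z_L$ is the pullback of $(P_\rho,\Phi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Relative de Rham cohomology is coherent, and it commutes with base change over a dense open subset. We may thus assume that the sheaf $\cA^\nabla$ on $W$ of fiberwise flat sections is locally free and commutes with base change. We may also assume that $\ad P$ has no flat section on any fiber, since this open condition holds at Hodge points. Then $\cA^\nabla\to TW$ is injective on fibers. Let $\cF$ be its image, and let $\cE$ be the inverse image in $TP$ of the subbundle $q^*\cA^\nabla\subset\cA$.

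Sections of $\cA^\nabla$ are represented locally by invariant vector fields $v$ with $[v,\cC]\subset\cC$. Their bracket is well defined modulo $\cC$ and is again flat. Hence $\cE$ and $\cF$ are involutive, which gives (i) and (ii).

In the situation of (iii), the relative connection extends, locally on the base, to an absolute flat connection. Horizontal lifts of tangent vectors of the base are then flat sections of $\cA$. This proves (iii).

For (iv), the points of $L$ have monodromy $\rho$ by (i). Their filtrations are close to the period map of $X_t$, so they take values in the open set $D$ and are period maps. Thus $L$ maps to $\NL(\rho)$, which equals $U$ near $t$. By (iii), $\sigma$ is a local section of $L\to U$, so this map is a submersion. The last assertion follows from the uniqueness in Lemma~\ref{lem:local}.
\end{proof}

Put $\widehat\cG:=\cE\cap\ker d\varphi$. This $G$-invariant foliation projects isomorphically onto a foliation $\cG$ on a dense open subset of $Z$. We shrink $W$ so that this open subset meets every fiber. By Lemma~\ref{lem:iso}(iv), the restriction of $\cG$ to $Z_L$ is the inverse image of $\ker d\Phi$, and $d\varphi|_\cE$ has generic rank $m$.

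\begin{proposition}[Algebraicity of the fibers]\label{prop:fibers}
Suppose that no factor of $D$ is dominated, for each plaque of the envelope $W$. Then $\cG$ is algebraically integrable.
\end{proposition}

\begin{proof}
We regard foliations on $P$ as spaces of derivations of $k(P)$, and $k(\check D)$ as a subfield of $k(P)$ through $\varphi$.

\medskip
\noindent\textbf{Step 1: The field generated by the jets of the period image.}
Choose $y_1,\dots,y_m\in k(\check D)$ whose differentials are independent on $\cE$, and choose $\partial_1,\dots,\partial_m\in\cE$ with $\partial_iy_j=\delta_{ij}$. Then
\[
 \widehat\cG=\{v\in\cE: vy_1=\dots=vy_m=0\},\qquad
 \cE=\widehat\cG\oplus\langle\partial_1,\dots,\partial_m\rangle .
\]
Let $K\subset k(P)$ be the smallest subfield which contains $k(\check D)$ and is stable under the $\partial_i$.

For $v\in\widehat\cG$, the bracket $[v,\partial_i]$ lies in $\cE$ and kills every $y_j$, so it lies in $\widehat\cG$. The field of first integrals of $\widehat\cG$ is therefore stable under the $\partial_i$. Hence it contains $K$.

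The field $K$ is independent of the choices. Indeed, for other choices $y_i'$ and $\partial_i'$, we have $\partial_i'\equiv\sum_ja_{ij}\partial_j$ modulo $\widehat\cG$, where $(a_{ij})$ is the inverse of the matrix $(\partial_iy'_j)$. Its entries lie in $K$, so $K$ is stable under the $\partial'_i$, and we conclude by symmetry. In particular, $K$ is stable under $G(k)$.

\medskip
\noindent\textbf{Step 2: An auxiliary foliation.}
Let $\cB$ be the foliation of all derivations vanishing on $K$. It is algebraically integrable and $G$-invariant, and
\begin{equation}\label{eq:B}
 \cB\cap\cE=\widehat\cG,\qquad d\varphi(\cB)=0 .
\end{equation}
Since $\partial_iK\subset K$, we have $[\cB,\partial_i]\subset\cB$. It follows that
\[
 \cH:=\cB+\cE=\cB\oplus\langle\partial_1,\dots,\partial_m\rangle
\]
is involutive. It is $G$-invariant and contains $\cC$. Over a dense open $k$-subvariety $Z^\circ\subset Z$, it therefore defines a subbundle $(\cH/\cC)/G\subset\cA$ which is stable under the Bott connection.

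\medskip
\noindent\textbf{Step 3: The monodromy of one fiber.}
Choose a Hodge point $w\in q(Z^\circ)$. The group $\pi_1(Z_w\cap Z^\circ)$ surjects onto $\pi_1(Z_w)$, so our flat subbundle extends to a sub-local system $\mathbb H$ of $\cA|_{Z_w}$. The intersection $\mathbb H\cap\ad P$ is a sum of simple ideals. If it contained $\fg_i$, then by \eqref{eq:B}
\[
 T\check D_i\subset d\varphi(\cH)=d\varphi(\cE)
\]
over a dense open subset of $Z_w$, and the $i$-th factor would be dominated. Hence $\mathbb H\cap\ad P=0$.

By \eqref{eq:atiyah}, $\mathbb H$ now embeds in the trivial local system $T_wW$. It is therefore spanned by global flat sections. Lemma~\ref{lem:iso}(ii) gives $\rk\cH\le\rk\cE$, that is, $\cB\subset\cE$. By \eqref{eq:B}, $\widehat\cG=\cB$. So the general leaves of $\widehat\cG$ are algebraic, and so are their images in $Z$.
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:arith}}\label{sec:proof}

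We need the following elementary form of Campana's construction of quotients by chains \cite{Campana81}.

\begin{lemma}\label{lem:chains}
The foliation $\cJ$ generated by two algebraically integrable foliations on a smooth variety is algebraically integrable.
\end{lemma}

\begin{proof}
After shrinking, the two foliations are defined by smooth morphisms $h_1$ and $h_2$, the foliation $\cJ$ is regular, and iterated brackets span $\cJ$ at every point. Given a point $z$, let $C$ be an irreducible closed subvariety through $z$, tangent to $\cJ$, of maximal dimension.

Near a general point $c\in C$, the set $h_i^{-1}(\overline{h_i(C)})$ is smooth and is the union of the local fibers of $h_i$ through the points of $C$. It thus lies in the local leaf of $\cJ$ at $c$. Its irreducible component through $c$ contains $C$ and is tangent to $\cJ$, so it equals $C$. Hence both foliations are tangent to $C$, and so are all their brackets. This gives $\dim C=\rk\cJ$, so the leaf through $z$ is algebraic.
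\end{proof}

\subsection{The case with no dominated factor}\label{sec:nondominant}

Let $W$ be an envelope as in Proposition~\ref{prop:fibers}. By that proposition and Lemma~\ref{lem:chains}, the foliation generated by $\cG$ and $T_{Z/W}$ is algebraically integrable. It is the inverse image of a foliation $\cK_W\subset\cF$ on $W$, which is then algebraically integrable as well. After shrinking $W$, the leaves of $\cK_W$ are the fibers of a smooth $k$-morphism
\begin{equation}\label{eq:kappa}
 \kappa:W\longrightarrow T .
\end{equation}
We also arrange that every fiber of $q$ meets the open set on which $\cG$ is defined by a smooth morphism and the iterated brackets have their generic rank.

Let $B$ be the fiber of $\kappa$ through a Hodge point $\sigma(t)$. By Lemma~\ref{lem:iso}(iv), the germ of $B$ at $\sigma(t)$ is the inverse image of the leaf of $\cK$ under the submersion $L\to U$. Since $B$ is tangent to $\cF$, the bundle $P$ is flat on $\cX_B$. Moreover, $\ker d\Phi=\cG|_{\cX_B}$ is algebraically integrable. Lemma~\ref{lem:lifting} now provides the algebraic subset $A$, of codimension $\delta$ in $U$, and the variety $Y$, of dimension $\ell$.

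Apply this with $k=\C$ to the Zariski closure of a single plaque $\sigma:U_0\to Q$. The points $t$ for which $\sigma(t)$ is a Hodge point form a dense open subset of $U_0$. Since $U_0$ is arbitrary, this proves case (a) of Theorem~\ref{thm:main}.

\subsection{The discrete Hermitian case}\label{sec:discrete}

Assume (b), and replace $D$ by the connected component containing the period images. It is a bounded domain, and every holomorphic map to it is horizontal. Fix a general point $t\in U$. We shall construct a variety $B$ to which Lemma~\ref{lem:lifting} applies.

We may assume that $\Gamma$ is torsion-free. Indeed, let $\Pi'\subset\Pi$ be the inverse image of a torsion-free normal subgroup of finite index in $\Gamma$. The corresponding cover of $X_t$ extends to a finite \'etale cover of the family over an \'etale neighborhood of $p(t)$. By uniqueness, a $\Pi'$-equivariant period map is $\Pi$-equivariant, so $U$ and $\cK$ are unchanged near $t$. Since $\rho(\Pi')$ has trivial centralizer, an automorphism of $\Pi$ preserving $\Pi'$ and the class of $\rho|_{\Pi'}$ also preserves the class of $\rho$. Hence a variety $B$ which serves for the covering family serves for $\cX$.

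Thus $M:=\Gamma\backslash D$ is a complex manifold. Let $A_0$ be a small connected neighborhood of $t$ in its leaf of $\cK$, and let
\[
 \psi:\cX_0:=\cX_{A_0}\longrightarrow M
\]
be the period map. It has generic rank $\ell$. Put $V_r:=\psi^*H^0(M,K_M^{r})$.

\medskip
\noindent\textbf{Step 1: Orders of vanishing along chains.}
We claim that
\begin{equation}\label{eq:growth}
 \dim V_r=O(r^\ell).
\end{equation}
The method is that used to bound the degree of Fano manifolds in \cite{KMM}. Let $0\ne s\in V_r$. Near a regular point, $s$ is pulled back by a submersion onto an $\ell$-dimensional manifold. So $\ord_xs$ is constant along the leaves of $\ker d\psi$ in the regular locus.

Let $x,x'$ lie in one fiber $X_u$. If $s$ vanishes to order exactly $\nu$ along $X_u$, its leading term is a nonzero element of
\[
 \operatorname{Sym}^\nu T_u^*A_0\otimes H^0(X_u,\psi^*K_M^r).
\]
A nonzero section of $\psi^*K_M^r$ on $X_u$ has multiplicity at most $Cr$ at any point, where $C$ is the degree of $\psi^*K_M$ for a relatively very ample class. Hence
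\[
 \ord_xs\le\nu+Cr\le\ord_{x'}s+Cr .
\]

Fix a regular point $x\in X_t$. By the Chow--Rashevskii theorem, every regular point of $\cX_0$ is joined to $x$ by a finite chain of fibers and leaves of $\ker d\psi$. By Baire's theorem, there is a $j$ such that the points reached in at most $j$ steps are dense in some nonempty open set. If $\ord_xs>jCr$, then $s$ vanishes at all these points, which is absurd. So $\ord_xs\le jCr$. As $s$ depends on only $\ell$ variables near $x$, this proves \eqref{eq:growth}.

\medskip
\noindent\textbf{Step 2: The fixed target.}
Poincar\'e series show that the sections of the powers of $K_M$ have no common zero and separate the points and tangent vectors of $M$. Compactness of $M$ is not needed for this. Given two points of $D$, one chooses a polynomial $F$ with prescribed $1$-jets at their finitely many translates where the Jacobian of $\gamma\in\Gamma$ has modulus at least $1/2$, and lets $r\to\infty$ in $\sum_\gamma\gamma^*(F\,dz^{\otimes r})$.

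Let $\mathcal M$ be the field of quotients $s/s'$ with $s,s'\in V_r$ for some $r$. It contains algebraically independent elements $\phi_1,\dots,\phi_\ell$, with a common denominator in some $V_c$. We follow Siegel \cite{Siegel55}. If $e$ elements of $\mathcal M$ with a common denominator in $V_{c'}$ are linearly independent over $\C(\phi_1,\dots,\phi_\ell)$, then $\dim V_{cr+c'}\ge er^\ell/\ell!$ for all $r$. By \eqref{eq:growth}, $e$ is bounded. So $\mathcal M$ is finitely generated of transcendence degree $\ell$.

Choose sections of one power of $K_M$ whose ratios generate $\mathcal M$ and which define an embedding $\iota:\Omega\to\PP^N$ of a neighborhood $\Omega$ of $\psi(X_t)$. Shrink $A_0$ so that $\psi(\cX_0)\subset\Omega$. Let $\overline Y$ be the normalization of the Zariski closure of $\iota\psi(\cX_0)$. It has dimension $\ell$ and function field $\mathcal M$, and $\iota\psi$ lifts to a map $\chi:\cX_0\to\overline Y$.

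The manifold $\iota(\Omega)$ is closed in an open subset $O\subset\PP^N$. Let $O'$ be the connected component of the inverse image of $O$ in $\overline Y$ which contains $\chi(\cX_0)$. It is irreducible by normality, and an open subset of it maps into $\iota(\Omega)$. Hence all of $O'$ does, and we obtain a holomorphic map $O'\to M$ through which $\psi$ factors.

\medskip
\noindent\textbf{Step 3: Identification with a space of maps.}
The maps $\chi|_{X_u}$, for $u\in A_0$, lie in one irreducible component $H$ of the scheme $\Hom_S(\cX,\overline Y\times S)$. A point of $H$ near $\chi|_{X_t}$ is a map from a nearby fiber to $O'$. Its composite with $O'\to M$ is homotopic to $\psi|_{X_t}$, so it is a period map. Thus the germ of $H$ maps to $(U,t)$.

We claim that it maps into $A_0$. Near the regular point $x$, the image of $\cX_0$ is an $\ell$-dimensional submanifold $Y_x\subset M$. The germ of $\overline Y$ at $\chi(x)$ is irreducible, so it maps into $Y_x$. Since $\cX_0$ is a union of local fibers of $\Phi$, the inverse image of $Y_x$ in $\cX_U$ is $\cX_0$ near $x$. This proves the claim. In particular, the image of $H$ in $S$ has dimension $\dim A_0$.

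\medskip
\noindent\textbf{Step 4: Descent of the flat bundle.}
Let $B$ be the smooth locus of $H_{\mathrm{red}}$. By Step~3, a lift $b:\widetilde B\to\wS$ maps some nonempty open set onto an open subset of $A_0$. So $b(\widetilde B)\subset U$, and Lemma~\ref{lem:local} gives a period map $\widetilde\psi:\cX_{\widetilde B}\to M$.

Let $s,s'\in H^0(M,K_M^r)$ with $\widetilde\psi^*s'\ne0$. Then $\psi^*(s/s')$ belongs to $\mathcal M=\C(\overline Y)$. By analytic continuation, $\widetilde\psi^*(s/s')$ is the pullback of this rational function by the evaluation map $\cX_B\to\overline Y$. It is therefore invariant under $\pi_1(B)$. Such quotients separate the points of $M$, so $\widetilde\psi$ itself is invariant. Hence it descends to $\cX_B$, and so does the flat bundle, which is pulled back from $M$.

Finally, $\ker d\Phi$ is tangent to the fibers of $\cX_B\to\overline Y$, so it is algebraically integrable. Lemma~\ref{lem:lifting} completes the proof of Theorem~\ref{thm:main}.\qed

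\begin{proof}[Proof of Corollary~\ref{cor:main}]
Part (i) follows from Lemma~\ref{lem:defect}. For (ii), the image of $d\Phi$ is an abelian subspace of $\fg^{-1,1}$, since $\Phi$ is horizontal. In the first two cases, $\fg^{-1,1}$ is the sum of two root spaces which do not commute. In the third, the bracket $\bigwedge^2\fg^{-1,1}\to\fg^{-2,2}$ is an isomorphism. So $D$ is not Hermitian, $m=1$, and $\delta=0$.
\end{proof}

\subsection{Integrality, field of definition, and finiteness}\label{sec:arith}

We use the following form of the factorization theorem of Jost and Zuo \cite{JZ00}. See also \cite{Zuo99}, and \cite{BDDM} for the construction of the harmonic maps involved.

\begin{theorem}\label{thm:JZ}
Let $Z$ be a smooth connected quasi-projective variety, let $G$ be simple, and let $F$ be a finite extension of $\Q_p$. If $\tau:\pi_1(Z)\to G(F)$ is Zariski dense and unbounded, then there are a dominant generically finite morphism $Z'\to Z$ and a dominant morphism $Z'\to Y'$, with $\dim Y'\le\rk G$, such that $\tau$ has finite monodromy on the components of a general fiber of $Z'\to Y'$.
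\end{theorem}

The next lemma is a standard consequence.

\begin{lemma}\label{lem:rigid}
Let $Z$ and $G$ be as above. Suppose that $\tau:\pi_1(Z)\to G_\R$ is Zariski dense and admits a period map of generic rank greater than $\rk G$. Then the conjugacy class of $\tau$ is open in $\Hom(\pi_1(Z),G)$, and the traces of $\Ad\tau$ are algebraic integers.
\end{lemma}

\begin{proof}
Let $\mathcal R$ be an irreducible component of $\Hom(\pi_1(Z),G)$ through $\tau$, and let $\tau'\in\mathcal R(\C)$ be generic over $\overline\Q$. Then $\ker\tau'\subset\ker\tau$, and $\Ad\tau'$ is irreducible with infinite image. So $\tau'$ is Zariski dense.

Suppose that some trace of $\Ad\tau'$ is not an algebraic integer. A finitely generated field of definition of $\tau'$ then embeds into a $p$-adic field in such a way that this trace has absolute value greater than one. Theorem~\ref{thm:JZ} applies to $\tau'$. On the general fibers of $Z'\to Y'$, the monodromy of $\tau'$ is finite, and hence so is that of $\tau$. By the theorem of the fixed part \cite[\S7]{Schmid73}, the period map is locally constant on these fibers. Its rank is then at most $\rk G$, a contradiction.

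So the traces of $\Ad\tau'$ are algebraic integers, and the adjoint character is constant on $\mathcal R$. For $\tau''\in\mathcal R$, we get $\Ad\tau''\simeq\Ad\tau$, and an intertwiner normalizes $\Ad G$. Thus $\mathcal R$ lies in the orbit of $\tau$ under $\operatorname{Aut}(G)$. This orbit is a finite union of closed conjugacy classes, so $\mathcal R$ is the conjugacy class of $\tau$.
\end{proof}

We prove Theorem~\ref{thm:arith} by treating all pairs $(\rho,U)$ satisfying its hypotheses at once.

\medskip
\noindent\textbf{Step 1: Boundedness.}
The graded bundle of a Hodge filtration on $\ad P_\rho|_{X_t}$ underlies a polystable Higgs bundle of rank $\dim G$ with vanishing rational Chern classes. These form a bounded family \cite{Simpson94}. Their direct summands have bounded regularity and bounded spaces of twisted sections, hence only finitely many Hilbert polynomials. All plaques therefore lie in a subscheme of $Q$ of finite type.

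Take the $k$-Zariski closure of the union of the plaques of all our pairs. It has finitely many irreducible components, and each plaque lies in one of them. Each component, with the plaques it contains, is an envelope. Let $W$ be one of these envelopes.

\medskip
\noindent\textbf{Step 2: The envelope is a single leaf.}
Since $m<\dim D$, Section~\ref{sec:nondominant} applies. Shrink $W$ so that the morphism $\kappa$ of \eqref{eq:kappa} exists. Using a relative normal crossing compactification over $k$, we may also assume that $Z\to T$ is a locally trivial topological fibration.

The connection $\cE$ is flat on each fiber of $Z\to T$, and its monodromy $\tau_u$ varies continuously with $u\in T$. Let $w=\sigma(t)$ be a Hodge point, belonging to a pair $(\rho,U)$. By Lemma~\ref{lem:lifting}(ii), $\tau_{\kappa(w)}$ admits a period map, whose rank is $\ell>\rk G$. By Lemma~\ref{lem:rigid}, $\tau_u$ is conjugate to $\tau_{\kappa(w)}$ for $u$ near $\kappa(w)$. The monodromy of the fibers of $q$ is therefore constant near $w$, and Lemma~\ref{lem:iso}(iii) gives $\cF=TW$.

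By Lemma~\ref{lem:iso}(iv), we may now apply Lemma~\ref{lem:lifting} with $B=W$. It shows that $U$ is algebraic and that $\sdR(U)$ is the closure of the image of $W$ in $\MdR$. In particular, $\sdR(U)$ is defined over $k$.

\medskip
\noindent\textbf{Step 3: Finiteness.}
Let $(\rho',U')$ be any of our pairs with a plaque in $\overline W$. By analytic continuation, the image of $U'$ in $\MdR$ lies in $\sdR(U)$. So each point of $U'$ lies in a translate $\gamma U$ for which $\gamma\cdot\rho$ is conjugate to $\rho'$, where $\gamma\in\pi_1(S)$. The conjugating element is real by Zariski density, so $\gamma U\subset\NL(\rho')$. By Baire's theorem, one such translate contains $U'$. Since $U'$ is an irreducible component, $U'=\gamma U$. Thus $U'$ and $U$ have the same image in $\MdR$. This proves (i), (iii), and the finiteness statement.

\medskip
\noindent\textbf{Step 4: Integrality.}
Lemma~\ref{lem:rigid} applies to the monodromy $\tau$ of the flat bundle on $Z=\cX_W$, whose period map has rank $m\ge\ell$. So $\tau$ is rigid. Hence it is conjugate to a representation over a number field, and all its Galois conjugates are rigid and Zariski dense. They underlie complex PVHS by \cite[Lemma~10.13]{Mochizuki06}.

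Thus all Galois conjugates of $\Ad\rho$ underlie complex PVHS on $X_t$ for $t$ in an open subset of $U$. The same holds for all $t\in U$, because Noether--Lefschetz loci are closed analytic. An irreducible local system with this property, whose traces are integers of a number field, is a complex direct factor of a $\Z$PVHS; see \cite[proof of Theorem~5]{Simpson92} and \cite{LangerSimpson}. This proves (ii).\qed

\section{Two examples}\label{sec:examples}

In this section $f$ is the universal curve over a level cover of $\Mg$.

\subsection{Algebraic components with non-discrete monodromy}

We prove Proposition~\ref{prop:nondiscrete}. By \cite[Proposition~1.2]{HuZuo}, there is a curve $C$ of genus three with a rank-two PVHS whose monodromy $\rho_0$ is dense in $\PSL_2(\R)$ and whose period map has a branch divisor $\Delta$ of degree two. For effective divisors $\Delta_1,\Delta_2$ of degree two, consider
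\[
 E=K_C(-\Delta_1)\oplus\cO_C\oplus K_C^{-1}(\Delta_2),
\]
with the Higgs field given by the inclusions $K_C(-\Delta_1)\to K_C$ and $\cO_C\to\cO_C(\Delta_2)$. It has degree zero, and its two proper graded invariant subbundles have degree $-2$. So it is stable and defines a PVHS of type $(1,1,1)$ \cite{Simpson88}. Let $\rho_1$ be its monodromy in $\PU(2,1)$. For $\Delta_1=\Delta_2=\Delta$ this is $\operatorname{Sym}^2\rho_0$. We choose $\Delta_1\ne\Delta_2$, both close to $\Delta$, so that $\rho_1$ is close to $\operatorname{Sym}^2\rho_0$.

The image of $\operatorname{Sym}^2\rho_0$ contains finitely many elements which lie in a Zassenhaus neighborhood of the identity and generate a non-solvable group. Both conditions are open, since solvable subgroups of $\PGL_3(\C)$ have bounded derived length. In a discrete group such elements would generate a nilpotent group \cite[Theorem~8.16]{Raghunathan}. Hence $\rho_1$ is not discrete.

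Under $\operatorname{Sym}^2\rho_0$, the Lie algebra $\mathfrak{sl}_3$ is a sum of irreducible representations of dimensions $3$ and $5$. The Zariski closure of the image of $\rho_1$ is reductive and infinite, and its Lie algebra is an invariant subspace. So it has dimension $3$, $5$, or $8$. There is no reductive subalgebra of dimension $5$. In dimension $3$, irreducibility forces the subalgebra to be $\mathfrak{so}_3$. Then $E$ would be self-dual up to a twist, giving $\Delta_1=\Delta_2$. Hence $\rho_1$ is Zariski dense.

For $g\ge6$, let $\rho$ be the pullback of $\rho_1$ to a double cover of $C$ branched at $2g-10$ points. This cover has genus $g$, and $\rho$ has the same image as $\rho_1$. Moving the branch points shows that $\dim\NL(\rho)\ge2g-10$. All irreducible components are algebraic by Corollary~\ref{cor:main}(ii).\qed

\subsection{Non-algebraic components for the complex ball}

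We prove Proposition~\ref{prop:sharp}. On $\PP^1$, put
\[
 N_0:=\cO^{\,n-2}\oplus\cO(-1)\ \text{ in case (i)},\qquad
 N_0:=\cO(a)^{n-1}\ \text{ in case (ii)}.
\]
In both cases $H^1(N_0)=H^1(\operatorname{End}N_0)=0$. Let $\pi:X\to\PP^1$ be a hyperelliptic curve of genus $g$, and put $N:=\pi^*N_0$. A superscript $+$ denotes invariants under the involution, and $O(1)$ denotes quantities bounded independently of $g$. Since $(\pi_*T_X)^+=\cO(-2g)$, the equivariant extensions
\begin{equation}\label{eq:extension}
 0\longrightarrow T_X\longrightarrow T_\xi\longrightarrow N\longrightarrow0
\end{equation}
are classified by $\xi\in\Ext^1(N_0,\cO(-2g))$. The first arrow is a Higgs field $\cO_X\to T_\xi\otimes K_X$ on $E_\xi:=\cO_X\oplus T_\xi$. The slope of $E_\xi$ is $\mu=-2g/(n+1)+O(1)$.

\begin{lemma}\label{lem:stable}
For large $g$ and general $\xi$, the Higgs bundle $E_\xi$ is stable.
\end{lemma}

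\begin{proof}
It suffices to test graded invariant subbundles. If a proper one contains $\cO_X$, the quotient is a quotient of $N$. Its slope is bounded below independently of $g$, so it exceeds $\mu$.

It remains to show that the maximal destabilizing subbundle $T'\subset T_\xi$ has slope less than $\mu$. This subbundle is invariant under the involution. If it contains $T_X$, its slope is at most $-2g/n+O(1)<\mu$. Otherwise $T'$ injects into $N$, and $\xi$ lies in the kernel of the surjection
\[
 \Ext^1(N,T_X)^+\longrightarrow\Ext^1(T',T_X)^+ .
\]
Let $T'$ have rank $s$ and degree $-d$. Let $j$ be the sum of the dimensions of its $(-1)$-eigenspaces at the $2g+2$ fixed points. The map $T'\to N$ kills these eigenspaces, so the saturation of its image has degree at least $j-d$. Hence $j\le d+O(1)$. Riemann--Roch on $\PP^1$ gives
\[
 \dim\Ext^1(T',T_X)^+\ge(2g-1)s-\frac{d+j}2\ge2gs-d-O(1).
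\]
The subsheaves of $N$ of rank $s$ and degree $-d$ form a family of dimension at most $(n-1)d+O(1)$, by the dimension bound for Quot schemes in \cite[Theorem~4.1]{PopaRoth}. If $T'$ has slope at least $\mu$, then $d\le2gs/(n+1)+O(1)$. The classes $\xi$ for which this happens thus form a set of codimension at least
\[
 2gs-nd-O(1)\ge\frac{2gs}{n+1}-O(1),
\]
which is positive for large $g$.
\end{proof}

By \cite{Simpson88}, a stable $E_\xi$ defines an irreducible representation $\rho_\xi$ into $\PU(n,1)$ and an equivariant holomorphic immersion $\widetilde X\to D$ with normal sequence \eqref{eq:extension}. The real Zariski closure of the image is reductive, so it has a totally geodesic orbit in the ball. This orbit is not a proper complex subspace, by irreducibility. It is not totally real, because $\deg T_\xi\ne0$. So it is the whole ball, and $\rho_\xi$ is Zariski dense. By equivariance, $\rho_\xi$ extends uniquely to the orbifold fundamental group $\Lambda$ of the quotient of $X$ by its involution.

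Deformations of the curve together with its immersion are governed by $[T_X\to T_\xi]\simeq N[-1]$; see \cite{Horikawa}, and \cite[Lemma~2.1]{HuZuo} for the rank-two case. For large $g$,
\[
 H^1(X,N)^+=H^1(N_0)=0,\qquad H^0(X,N)=H^0(N_0)\oplus H^0(N_0(-g-1))=H^0(N_0).
\]
So $\Lambda$-equivariant deformations are unobstructed, also when the representation of $\Lambda$ varies, and they account for all deformations with monodromy $\rho_\xi$. Since $H^0(X,T_\xi)=0$ by stability, $\NL(\rho_\xi)$ is smooth at $X$ of dimension $h^0(N_0)$. It consists of hyperelliptic curves near $X$, and
\begin{equation}\label{eq:tangent}
 T_{[X]}\NL(\rho_\xi)=\operatorname{im}\bigl(\xi:H^0(N_0)\longrightarrow H^1(\cO(-2g))\bigr).
\end{equation}
Since $N_0$ is rigid, every nearby representation $\Lambda\to\PU(n,1)$ arises from the same construction on a nearby curve.

The real character variety of $\Lambda$ is smooth at these points, and there are only countably many mapping classes. By Baire's theorem, we can choose such a representation $\rho$ so that every hyperelliptic mapping class which fixes $[\rho]$ also fixes all nearby classes of representations of $\Lambda$. Let $U$ be the component of $\NL(\rho)$ just described. On a dense open subset $U'\subset U$, the period map is an immersion with normal bundle $\pi^*N_0$.

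On $U'$, the image of $d\Phi$ is spanned by $T_X$ and the values of the sections of $N$. In case (i), it follows that $m=n-1$ and $\ker d\Phi=0$, so $\delta=\dim U=n-2$. In case (ii), $m=n$. The sections of $N_0$ which vanish at a variable general point span $H^0(N_0)$, so $\delta=0$.

Suppose that a positive-dimensional algebraic subset $A\subset U$ meets $U'$. Choose a smooth point $[X]\in A\cap U'$ and a nonzero vector $v\in T_{[X]}A$, and write $\rho=\rho_\xi$ on $X$. The fundamental group of the smooth locus of $\sdR(A)$ acts by hyperelliptic mapping classes fixing $[\rho]$. It therefore fixes $[\rho_{\xi'}]$ for all $\xi'$ near $\xi$. The non-abelian theorem of the fixed part \cite{JZ01,KP02} states that, over a quasi-projective base, a complex PVHS on one fiber whose class has finite monodromy orbit remains a PVHS on all fibers. Hence $A\subset\NL(\rho_{\xi'})$, and \eqref{eq:tangent} gives $v\in\operatorname{im}\xi'$ for all $\xi'$ near $\xi$.

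By Zariski density, $v$ then lies in the intersection of the images of all those $\xi'$ which are injective on $H^0(N_0)$. This intersection is a subspace of $H^1(\PP^1,\cO(-2g))$ invariant under $\SL_2(\C)$. It is proper, since $h^0(N_0)<2g-1$ for large $g$. As this representation of $\SL_2(\C)$ is irreducible, $v=0$. This contradiction proves Proposition~\ref{prop:sharp}.\qed

\end{document}
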